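\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Minimal differential equations for singular values]{Differential equations of minimal order for singular values of products of Ginibre random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

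\begin{abstract}
Strahov expressed the hard edge gap probability $F_M(s)$ for a product of $M$ complex Ginibre matrices through a system of $4(M+1)$ ordinary differential equations. For $M=2$, Witte and Forrester reduced this system to one equation of order four for $\sigma=s\frac{d}{ds}\log F_M$. We determine the least order of an algebraic differential equation satisfied by $\sigma$, for every $M$ and for all differences $\nu_1,\ldots,\nu_M$ of the matrix dimensions. It is $2M-2$ if some $\nu_j$ vanishes, and $2M-1$ otherwise. For generic real parameters it is $2M$. For $M=2$ with one vanishing parameter we obtain a Painlev\'e III equation, and deduce the third order equation conjectured by Witte and Forrester.
\end{abstract}
\maketitle

\section{Introduction}
Gap probabilities of exactly solvable random matrix models are often governed by non-linear differential equations. The standard derivation gives a large system, and one then tries to reduce it to a single equation of the lowest possible order.

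The classical example is the smallest singular value of one complex Ginibre matrix. At the hard edge its distribution is the Fredholm determinant of the Bessel kernel, and Tracy and Widom \cite{TW} found a second order equation of Painlev\'e type for the logarithmic derivative. When the Bessel parameter is an integer, as it is for a rectangular matrix, the solution is a special one. It is given by a Toeplitz determinant of Bessel functions, see Forrester and Hughes \cite{FH}.

For a product of $M$ Ginibre matrices the Bessel kernel is replaced by the Meijer $G$-kernel of Kuijlaars and Zhang \cite{KZ}. Strahov \cite{Strahov} derived a Hamiltonian system for its Fredholm determinant on a union of intervals. On the interval $(0,s)$ this system has $4(M+1)$ equations. Witte and Forrester \cite{WF} reduced it for $M=2$, with the help of computer algebra, to one equation of order four. For a special choice of parameters they also found a third order equation from series expansions. Mangazeev and Forrester \cite{MF} extended the system to finite matrices, and recorded the proof of the third order equation as an open problem. Large gap asymptotics are known for all $M$, see Claeys, Girotti and Stivigny \cite{CGS}, and Charlier, Lenells and Mauersberger \cite{CLM}. We know of no earlier result on the order of a scalar equation for $M\geq3$.

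The aim of this paper is to find \textit{exactly how far the system on $(0,s)$ can be reduced}, for every $M$ and all matrix dimensions. The answer is order $2M-2$ if one of the parameters $\nu_1,\ldots,\nu_M$ is zero, and order $2M-1$ otherwise. The upper bounds come from a $2\times2$ Lax pair. The lower bounds are statements of algebraic independence, and they take most of the work. We prove them by determining the Zariski closure of the particular trajectory that gives the gap probability.

The paper is organized as follows. Section \ref{SecBackground} recalls the limiting kernel. Section \ref{SecMain} states the results, the main one being Theorem \ref{Main}. Section \ref{SecProofs} contains the proofs, and Section \ref{SecConclusions} gives a summary and lists what remains open.

\section{Singular values of products of random complex matrices}\label{SecBackground}
Let $X(1),\ldots,X(M)$ be independent matrices with independent standard complex Gaussian entries, where $X(j)$ has size $N_j\times N_{j-1}$. Put $\nu_j=N_j-N_0$, so that $\nu_0=0$, and assume $\nu_j\geq0$. The squared singular values of $X(M)\cdots X(1)$ form a determinantal point process, see Akemann, Ipsen and Kieburg \cite{AIK}.

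\begin{thm}[Kuijlaars and Zhang \cite{KZ}]
Multiply the squared singular values by $N_0$, and let $N_0\to\infty$ with $\nu_1,\ldots,\nu_M$ fixed. The correlation kernel converges to
\begin{equation}\label{Kernel}
K_M(x,y)=\int_0^1f(xw)g(yw)\,dw,
\end{equation}
where
$$
f(x)=G^{1,0}_{0,M+1}(x\,|-\nu_0,\ldots,-\nu_M),\qquad g(y)=G^{M,0}_{0,M+1}(y\,|\,\nu_1,\ldots,\nu_M,\nu_0).
$$
\end{thm}

Explicitly, set
$$
\omega(z)=\frac{\prod_{j=1}^M\Gamma(1+\nu_j-z)}{\Gamma(z)}.
$$
Then $f(x)$ is the sum of the residues of $x^{-z}/\omega(z)$, and $-g(y)$ is the sum of the residues of $y^{z-1}\omega(z)$. The probability that the limiting process has no particle in $(0,s)$ is
$$
F_M(s)=\det\left(1-K_M|_{(0,s)}\right).
$$
We define this determinant by its Fredholm series, which makes sense for all real $\nu_1,\ldots,\nu_M>-1$. For $M=1$ we will use the known asymptotics (see \cite[Theorem 1.2]{CGS})
\begin{equation}\label{BesselAsymptotics}
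\log F_1(s)=-s+2\nu_1\sqrt s+O(\log s),\qquad s\to+\infty.
\end{equation}

\section{Main results}\label{SecMain}
\subsection{Notation}
Unless stated otherwise, $\nu_1,\ldots,\nu_M>-1$ are real. We put $t=\log s$, and write a prime for $d/ds$ and a dot for $d/dt$. Set
$$
\sigma(s)=s\frac{d}{ds}\log F_M(s),\qquad p_\nu(z)=\prod_{j=0}^M(z-\nu_j),\qquad P_\nu=(-1)^Mp_\nu.
$$
The function $\sigma$ is denoted by $\eta_0$ in \cite{WF}.

\begin{defn}
The \textit{order} $\ord\sigma$ is the least $d\geq0$ such that $\Phi(s,\sigma,\sigma',\ldots,\sigma^{(d)})=0$ for some nonzero polynomial $\Phi$ with complex coefficients. Equivalently, it is the transcendence degree of $\C(s,\sigma,\sigma',\ldots)$ over $\C(s)$.
\end{defn}

For $n\geq2$ let $\cA_n\cong\C^{4n-1}$ be the space of $2\times2$ polynomial matrices $A(z)$ such that $A_{11}$ is monic of degree $n$, the entries $A_{12}$, $A_{21}$ have degree at most $n-1$, and $A_{22}$ has degree at most $n-2$. Let $q$ and $r$ be the coefficients of $z^{n-1}$ in $A_{12}$ and $A_{21}$. The equation
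\begin{equation}\label{Lax}
\dot A(z)=U(z+1)A(z)-A(z)U(z),\qquad U(z)=\mat{0}{-q}{-r}{z},
\end{equation}
defines a polynomial vector field on $\cA_n$. Its flow multiplies $\det A$ by $e^t$, and commutes with the \textit{gauge transformations}
$$
A\mapsto A^\kappa=\diag(1,\kappa)\,A\,\diag(1,\kappa)^{-1},\qquad\kappa\in\C^*.
$$
Let $P$ be a nonzero polynomial of degree at most $2n-2$. We denote by $\cX_n(P)$ the set of $A\in\cA_n$ such that $\det A=sP$ for some $s\in\C$, and such that the roots of $A_{11}$ have the same sum as the roots of $P$. This variety is invariant under (\ref{Lax}), and $s$ is a function on it.

\subsection{A $2\times2$ isomonodromic system}
\begin{prop}\label{PropLax}
Equation (\ref{Lax}) has a solution $A_\nu\in\cX_{M+1}(P_\nu)$, meromorphic in $t$, with $\det A_\nu=sP_\nu$ and with the following properties.\\
\textbf{(a)} We have $\dot\sigma=-qr$, and
$$
\Tr A_\nu(z)=p_\nu(z)+(-1)^Ms-\sigma z^{M-1}+O(z^{M-2}),\qquad z\to\infty.
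$$
\textbf{(b)} If $k=\nu_j$ is an integer for some $j\geq1$, then
\begin{equation}\label{Constraint}
A_\nu(k)\cdots A_\nu(1)A_\nu(0)=0.
\end{equation}
In particular, if $k=0$ and $M\geq2$, then $\widetilde A_\nu=A_\nu/z$ is a solution of (\ref{Lax}) in $\cX_M(P_\nu/z^2)$.
\end{prop}

\begin{prop}\label{PropUpper}
We always have $\ord\sigma\leq2M$. If one of $\nu_1,\ldots,\nu_M$ is an integer, then $\ord\sigma\leq2M-1$. If one of them is zero, then $\ord\sigma\leq2M-2$.
\end{prop}

\noindent\textbf{Remarks.}\\
a) Equation (\ref{Lax}) is the compatibility condition of $\Psi(z+1)=A(z)\Psi(z)$ and $\dot\Psi=U\Psi$. It replaces the $(M+1)\times(M+1)$ system of \cite{Strahov}. The Riemann--Hilbert problem behind it is a version with poles of the $2\times2$ problem of Claeys, Girotti and Stivigny \cite{CGS}.\\
b) By (a), $\sigma$ and all its $t$-derivatives are explicit polynomials in the coefficients of $A_\nu$. The scalar equations are obtained from these polynomials by elimination.

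\subsection{The exact order}
\begin{thm}\label{Main}
Let $M\geq1$, and let $\nu_1,\ldots,\nu_M$ be nonnegative integers. Then
$$
\ord\sigma=\begin{cases}2M-2,&\min(\nu_1,\ldots,\nu_M)=0,\\ 2M-1,&\min(\nu_1,\ldots,\nu_M)>0.\end{cases}
$$
\end{thm}

The remaining bound of Proposition \ref{PropUpper} is also attained.

\begin{prop}\label{PropGeneric}
If $1,\nu_1,\ldots,\nu_M$ are linearly independent over $\Q$, then $\ord\sigma=2M$.
\end{prop}

\noindent\textbf{Remarks.}\\
a) Theorem \ref{Main} covers all parameters considered in \cite{Strahov}. For a product of $M\geq2$ square matrices it says that $s,\sigma,\sigma',\ldots,\sigma^{(2M-3)}$ are algebraically independent, and that the next derivative is algebraic over them.\\
b) Suppose that $\sigma$ is a rational function of $s$ and of a solution of $d$ first order equations with rational right-hand sides. Then $d\geq\ord\sigma$. So no other choice of variables gives a smaller system of this kind.\\
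c) For $M=2$, the order four found in \cite{WF} is minimal for generic real parameters. It is never minimal for parameters that come from matrices.

\subsection{The special case of two factors}
\begin{prop}\label{PropTwo}
Let $M=2$, $\nu_1=\nu>-1$ and $\nu_2=0$. Then
\begin{equation}\label{PIII}
(s\sigma'')^2=(1+\nu\sigma')^2+4(\sigma')^2(\sigma-s\sigma').
\end{equation}
For $\nu=-\frac12$ this implies the equation conjectured in \cite{WF},
\begin{equation}\label{WFEquation}
-12s^2\sigma'\sigma'''+9s^2(\sigma'')^2-12s\sigma'\sigma''
+\tfrac34\sigma'\left[\sigma'(-48s\sigma'+16\sigma+1)+4\right]-9=0.
\end{equation}
\end{prop}

\noindent\textbf{Remark.} Equation (\ref{PIII}) is a $\sigma$-form of the Painlev\'e III equation of type $D_7$ \cite{OKSO}, and it is known in another context. It is the hard edge limit of the equation of Osipov and Kanzieper \cite{OK} and of Chen and Its \cite{CI} for the Laplace transform of the trace of an inverse Wishart matrix. See Assiotis, Bedert, Gunes and Soor \cite{ABGS} for the limiting statistic.

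\section{Proofs}\label{SecProofs}
Sections \ref{SecRH} and \ref{SecUpper} prove the upper bounds. Section \ref{SecLocal} describes all solutions of (\ref{Lax}) near its stationary points. Section \ref{SecDense} shows that the trajectory for square matrices is Zariski dense. Section \ref{SecSchlesinger} passes to other dimensions, and Section \ref{SecEnd} returns to the function $\sigma$.

\subsection{A Riemann--Hilbert problem with poles}\label{SecRH}
We use a problem of the type introduced by Borodin \cite{Borodin1}. Let $\Sigma_+$ and $\Sigma_-$ be unions of positively oriented circles of one small radius. They bound disjoint closed discs, whose centres lie in finitely many translates of $\Z$. Let $u$ be meromorphic in the discs of $\Sigma_+$, and $v$ in those of $\Sigma_-$. Assume that on the circles they are finite and decay faster than any exponential of $|z|$. The \textit{local factor} of a disc is, respectively,
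$$
T_+(u)=\mat10u1\qquad\text{or}\qquad T_-(v)=\mat1v01.
$$
We look for a meromorphic matrix $Y(z)$ which is holomorphic outside the discs, tends to $I$ there as $z\to\infty$, and in each disc equals a holomorphic matrix times the local factor. By Liouville's theorem $\det Y=1$, and $Y$ is unique.

Write $T\sim T'$ if $T'T^{-1}$ is holomorphic and invertible in the disc. Equivalent local factors define the same problem, so only the principal parts of $u$ and $v$ matter. With $[R]=\diag(R,1/R)$ we have
\begin{equation}\label{Flip}
\begin{gathered}
T_+(u)[R]=[R]\,T_+(R^2u),\qquad T_-(v)[R]=[R]\,T_-(v/R^2),\\
T_+(u)\sim[u]\,T_-(1/u)\quad\text{if $1/u$ is holomorphic.}
\end{gathered}
\end{equation}
The columns of $Y$ satisfy $Y^{(1)}=e_1+C_+Y^{(2)}$ and $Y^{(2)}=e_2+C_-Y^{(1)}$ outside the discs, where
$$
C_+\varphi(z)=\int_{\Sigma_+}\frac{u(\zeta)\varphi(\zeta)}{z-\zeta}\frac{d\zeta}{2\pi i},\qquad
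C_-\varphi(z)=\int_{\Sigma_-}\frac{v(\xi)\varphi(\xi)}{z-\xi}\frac{d\xi}{2\pi i}.
$$
Let $\tau$ be the Fredholm determinant of $1-C_+C_-$ on $\Sigma_-$. By Fredholm's theory, $Y$ exists when $\tau\neq0$, and $\tau$ and $\tau Y$ depend holomorphically on parameters. Away from the discs there is an expansion $Y=I+Y_1/z+Y_2/z^2+\cdots$.

\begin{prop}\label{PropGeneral}
Let $p$ be monic of degree $n$, let $\deg D\leq2n-2$, and suppose that
\begin{equation}\label{DefA}
A(z)=Y(z+1)\Lambda(z)Y(z)^{-1},\qquad\Lambda=\diag(p,D/p),
\end{equation}
is entire. Then $A\in\cA_n$, $\det A=D$, $q=-(Y_1)_{12}$, $r=(Y_1)_{21}$, and the roots of $A_{11}$ and of $p$ have the same sum. If $u$, $v$, $D$ depend on $t$ through the factors $e^{tz}$, $e^{-tz}$, $e^t$, then $A$ solves (\ref{Lax}), and
$$
\frac{d}{dt}\log\tau=(Y_1)_{11},\qquad\frac{d}{dt}(Y_1)_{11}=-qr.
$$
\end{prop}
\begin{proof}
The first claims follow by expanding (\ref{DefA}) at infinity. Put $\Psi=Y\diag(1,e^{tz})$. Its local factors do not depend on $t$, so $\dot\Psi\Psi^{-1}$ is entire. Its expansion at infinity shows that it equals $U$. Since $\Psi(z+1)^{-1}A\Psi(z)$ does not depend on $t$, we get (\ref{Lax}). The coefficient of $1/z$ in $\dot Y_{11}=-qY_{21}$ gives the last formula.

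The $t$-derivative of $C_+C_-$ is the rank one operator $\varphi\mapsto(C_+1)\int_{\Sigma_-}v\varphi\,\frac{d\xi}{2\pi i}$. As $Y_{21}=(1-C_+C_-)^{-1}C_+1$, we obtain
$$
\frac{d}{dt}\log\tau=-\int_{\Sigma_-}vY_{21}\frac{d\xi}{2\pi i}=-(Y_1)_{22}=(Y_1)_{11}.\qedhere
$$
\end{proof}

\subsection{Proof of Propositions \ref{PropLax}, \ref{PropUpper} and \ref{PropTwo}}\label{SecUpper}
\begin{proof}[Proof of Proposition \ref{PropLax}]
Take $u=s^z\omega(z)$ and $v=1/u$. Let $\Sigma_+$ surround the poles of $u$, and let $\Sigma_-$ surround $0,-1,-2,\ldots$. By (\ref{Kernel}),
$$
K_M(x,y)=\int_{\Sigma_+}\frac{d\zeta}{2\pi i}\int_{\Sigma_-}\frac{d\xi}{2\pi i}\,\frac{\omega(\zeta)}{\omega(\xi)}\frac{x^{-\xi}y^{\zeta-1}}{\xi-\zeta}.
$$
Since $\int_0^sx^{\zeta-\xi-1}dx=s^{\zeta-\xi}/(\zeta-\xi)$, all powers of $K_M|_{(0,s)}$ and of $C_+C_-$ have the same traces. Hence $F_M=\tau$.

Put $\varsigma=(-1)^Ms$, so that $u(z+1)=\varsigma u(z)/p_\nu(z)$. Define $A_\nu$ by (\ref{DefA}) with $\Lambda=\diag(p_\nu,\varsigma)$. The matrix $H_+=YT_+(u)^{-1}$ is holomorphic for $\re z>0$, and $H_-=YT_-(v)^{-1}$ is holomorphic for $\re z<\delta$, where $\delta=1+\min_{j\geq1}\nu_j>0$. Direct multiplication gives
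\begin{equation}\label{LocalA}
A_\nu(z)=\begin{cases}
H_+(z+1)\Lambda(z)H_+(z)^{-1},&\re z>0,\\
H_+(z+1)\mat{p_\nu}{-p_\nu/u}{\varsigma u}{0}H_-(z)^{-1},&-1<\re z<\delta,\\
H_-(z+1)\Lambda(z)H_-(z)^{-1},&\re z<\delta-1.
\end{cases}
\end{equation}
In the strip $u$ has no poles, and its only zero is a simple one at $0$. So $A_\nu$ is entire, and Proposition \ref{PropGeneral} applies with $\sigma=(Y_1)_{11}$. The formula for the trace follows from $Y(z)^{-1}Y(z+1)=I-Y_1/z^2+O(z^{-3})$.

At $z=0$ only the $(1,2)$ entry of the middle matrix in (\ref{LocalA}) can be nonzero. It vanishes if $\nu_j=0$ for some $j\geq1$. If $\nu_j=k\geq1$, it is annihilated by the diagonal matrix $\Lambda(k)\cdots\Lambda(1)$, whose first entry is zero. This proves (b).
\end{proof}

\begin{prop}\label{PropX}
The variety $\cX_n(P)$ is irreducible of dimension $2n$. The fibres of the map $A\mapsto(A_{11},s)$ on it have dimension at most $n$.
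\end{prop}
\begin{proof}
A fibre consists of the pairs with $A_{12}A_{21}\equiv-sP\bmod A_{11}$. If $\gcd(A_{11},A_{21})$ has degree $d$, then $A_{21}$ lies in one of finitely many spaces of dimension $n-d$, and $A_{12}$ lies in an affine space of dimension at most $d$. This proves the second claim.

It follows that the part where $s=0$, or where $A_{11}$ and $P$ share a root, has dimension at most $2n-1$. Counting equations shows that every component has dimension at least $2n$. So the remaining part is dense, and it is an open subset of the affine space with coordinates $(A_{11},A_{21},s)$.
\end{proof}

Let $\cK_\nu$ be the field generated over $\C$ by the coefficients of $A_\nu^\kappa$, viewed as meromorphic functions of $(t,\kappa)$. Let $Z_\nu$ be the Zariski closure of the set of all $A_\nu^\kappa$, and define $\widetilde Z_\nu$ in the same way from $\widetilde A_\nu$. These varieties are irreducible, have function field $\cK_\nu$, and are invariant under (\ref{Lax}) and under gauge transformations.

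\begin{proof}[Proof of Proposition \ref{PropUpper}]
If $M=1$ and $\nu_1=0$, then $\Tr A_\nu(0)=0$ gives $\sigma=-s$. In the other cases, Propositions \ref{PropLax} and \ref{PropX} bound $\dim Z_\nu$ by $2M+2$, $2M+1$ and $2M$, respectively. For the second bound, note that (\ref{Constraint}) fails at $\diag(p,0)$ for a general $p$.

If $r\equiv0$, then $\sigma$ is constant. Otherwise $\kappa r\in\cK_\nu$ is transcendental over the subfield $\C(s,\sigma,\sigma',\ldots)$, so $\ord\sigma\leq\dim Z_\nu-2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropTwo}]
Write
$$
\widetilde A_\nu=\mat{z^2-\nu z+a}{qz+b}{rz+c}{d}.
$$
The identity $\det\widetilde A_\nu=s(z-\nu)$ and Proposition \ref{PropLax}(a) give
$$
d=qr=-s\sigma',\quad a=s\sigma'-\sigma,\quad qc+rb=-s-\nu d,\quad bc=ad+\nu s.
$$
By (\ref{Lax}), $\dot q=-\nu q-b$ and $\dot r=(1+\nu)r+c$. Hence $qc-rb=\dot d-d=-s^2\sigma''$. Substitution into $(qc+rb)^2-(qc-rb)^2=4qr\,bc$ gives (\ref{PIII}).

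For $\nu=-\frac12$, the Fredholm series shows that $\sigma$ behaves as a nonzero multiple of $\sqrt s$ at $0$. So $\sigma''\not\equiv0$, and differentiating (\ref{PIII}) gives
$$
s^2\sigma'''+s\sigma''=\nu+\nu^2\sigma'+4\sigma\sigma'-6s(\sigma')^2.
$$
Equation (\ref{WFEquation}) is $9$ times (\ref{PIII}) minus $12\sigma'$ times this equation.
\end{proof}

\subsection{The general solution near a stationary point}\label{SecLocal}
Call a monic polynomial $p$ \textit{non-resonant} if no two of its roots differ by a nonzero integer. Multiple roots are allowed. Let $B\in\cA_n$ have non-resonant $B_{11}=p$, and write $\beta=B_{12}$, $\gamma=B_{21}$, $D=\det B$. For each root $\alpha$ of $p$, let $\Sigma_+$ surround $\alpha+1,\alpha+2,\ldots$, and let $\Sigma_-$ surround $\alpha,\alpha-1,\ldots$. For $z$ near $\alpha$ put $u(z+1)=\gamma(z)/p(z)$ and $v(z)=-\beta(z)/p(z)$. Extend $u$ and $v$ to the other discs by
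\begin{equation}\label{Recurrence}
u(z+1)=u(z)\frac{D(z)}{p(z)^2},\qquad v(z)=v(z+1)\frac{D(z)}{p(z)^2}.
\end{equation}
They decay factorially. When $\tau\neq0$, let $\cR(B)$ be the matrix (\ref{DefA}). The map $\cR$ is meromorphic and commutes with gauge transformations.

\begin{prop}\label{PropChart}
We have $\cR(B)\in\cA_n$. The map $\cR$ fixes $\diag(p,0)$ and is biholomorphic near this point. It takes the flow which fixes $p$ and acts by
\begin{equation}\label{LinearFlow}
\gamma\mapsto e^{t(z+1)}\gamma\bmod p,\qquad\beta\mapsto e^{-tz}\beta\bmod p,\qquad D\mapsto e^tD
\end{equation}
to the flow of (\ref{Lax}).
\end{prop}
\begin{proof}
Up to holomorphic invertible factors on both sides, $\cR(B)$ equals $T_+(\gamma/p)\Lambda T_-(\beta/p)=B$ near the roots of $p$. By (\ref{Recurrence}) it equals $\Lambda$ in the other discs. So it is entire, and Proposition \ref{PropGeneral} gives the first and the last claim. To first order in $(\beta,\gamma,B_{22})$ we have
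$$
Y(z)=\mat{1}{-\beta(z)/p(z)}{\gamma(z-1)/p(z-1)}{1}.
$$
Hence the differential of $\cR$ at $\diag(p,0)$ is the identity.
\end{proof}

The roots of $p$ modulo $\Z$ extend to all of $\cA_n$. We show this with infinite products, as in Birkhoff \cite{Birkhoff}.

\begin{prop}\label{PropFloquet}
Let $\lambda$ be the sum of the roots of $A_{11}$. The limits
\begin{align*}
\mathbf c(z)&=\lim_{K\to\infty}(-1)^{nK}K!^{-n}K^{nz-\lambda}A(z-1)\cdots A(z-K)e_1,\\
\mathbf l(z)&=\lim_{K\to\infty}K!^{-n}K^{\lambda-nz}e_1^TA(z+K)\cdots A(z)
\end{align*}
are entire in $(z,A)\in\C\times\cA_n$. If $\det A(z-k)\neq0$ for all $k\geq1$, then $\mathbf c(z)\neq0$. Put $Q=\mathbf l\,\mathbf c$. If $A=\cR(B)$ and $p=\prod_i(z-a_i)$, then
\begin{equation}\label{Floquet}
\mathbf c(z)=\frac{Y^{(1)}(z)}{\prod_i\Gamma(1+a_i-z)},\qquad Q(z)=\prod_{i=1}^n\frac{\sin\pi(z-a_i)}{\pi}.
\end{equation}
For every $A$, the function $e^{\pi inz}Q(z)$ is a polynomial of degree $n$ in $e^{2\pi iz}$ with nonzero constant term.
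\end{prop}
\begin{proof}
On a compact set, and for $k\geq k_0$, write $A(z-k)=A_{11}(z-k)M_k$. Then $(M_k)_{11}=1$ and $|(M_k)_{ij}|\leq(C/k)^{i+j-2}$. The normalized scalar product converges by Gauss's formula for $1/\Gamma$. Expand $M_{k_0}\cdots M_Ke_1$ as a sum over the intermediate indices. An index $2$ between $M_k$ and $M_{k+1}$ costs at most $C^2/k^2$. So the sum converges uniformly, and it is close to $e_1$ if $k_0$ is large. This proves convergence and non-vanishing for $\mathbf c$. The proof for $\mathbf l$ is the same.

For $A=\cR(B)$ and general $z$ the products telescope by (\ref{DefA}), and the second entry of $\Lambda$ contributes nothing in the limit. This gives the formula for $\mathbf c$, and $\mathbf l=e_1^TY^{-1}/\prod_i\Gamma(z-a_i)$. Hence (\ref{Floquet}) holds. The last claim holds on an open subset of $\cA_n$ by Proposition \ref{PropChart}, with extreme coefficients proportional to $e^{\mp\pi i\lambda}$. It extends by analytic continuation.
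\end{proof}

Now let $B\in\cX=\cX_n(P)$, with $\gamma$ prime to $p$. Then $\beta\equiv-sP/\gamma\bmod p$, and we write $\cR(p,\gamma,s)$ for $\cR(B)$. If $s\neq0$, we can extend $u$ to the discs of $\Sigma_-$ by (\ref{Recurrence}) and take $v=1/u$. At $s=0$ we have $v=0$ and $\tau=1$. So for a polynomial $\Phi$ on $\cX$ there is a convergent expansion
$$
\Phi(\cR(p,\gamma,s))=\sum_{m\geq0}\Phi_m(p,\gamma)s^m.
$$
By (\ref{Recurrence}), each power of $s$ involves finitely many poles and finitely many terms of the Neumann series for $Y$. Thus $\Phi_m$ is holomorphic, and for fixed $p$ it is a polynomial in the coefficients of $\gamma$ and of $\gamma^{-1}\bmod p$.

Let $\Omega$ be the set of $a\in\C^n$ with the prescribed sum and with $a_i-a_j\notin\Z$ for $i\neq j$. For $p=\prod_i(z-a_i)$ with $a\in\Omega$ we use the coordinates $x_i=\gamma(a_i)$, and write $\cR(a,x,s)$ and $\Phi_m(a,x)$. All poles are now simple. Hence $\Phi_m(a,x)$ is a Laurent polynomial in $x$, whose coefficients are \textit{rational} functions of $a$, regular on $\Omega$. By Propositions \ref{PropX} and \ref{PropChart},
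\begin{equation}\label{Injective}
\text{if all $\Phi_m(a,x)$ vanish identically, then $\Phi=0$ on $\cX$.}
\end{equation}

The next two propositions move poles from one column of $Y$ to the other, a device of Deift, Kamvissis, Kriecherbauer and Zhou \cite{DKKZ}. The resulting integer shifts of $a$ are those familiar from the series for tau functions of Gamayun, Iorgov and Lisovyy \cite{GIL}, and of Gavrylenko and Lisovyy \cite{GL}. Products and powers of vectors are taken componentwise.

\begin{prop}\label{PropShift}
Let $P=(-1)^nz^{n-1}$, $a\in\Omega$ and $s\neq0$. Let $\ell\in\Z^n$ have sum zero, and suppose that for each $i$ either $a_i\notin\Z$, or $a_i=0$ and $\ell_i\geq0$. Then, as meromorphic functions of $(x,s)$,
$$
\cR(a,x,s)=\cR\Bigl(a+\ell,\;s^\ell x\,\frac{h(a+\ell)}{h(a)},\;s\Bigr),
$$
where
$$
h_i(a)=\Gamma(1+a_i)^{n-1}\prod_{j=1}^n\frac{\Gamma(1+a_j-a_i)}{\Gamma(1+a_i-a_j)}.
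$$
\end{prop}
\begin{proof}
Let $P$ be arbitrary for the moment. Multiply all local factors on the right by $[R]$, with $R=z-a_i-1$. By (\ref{Flip}), $u$ is replaced by $R^2u$, the relation $v=1/u$ is kept, and the circle around $a_i+1$ passes from $\Sigma_+$ to $\Sigma_-$. In (\ref{DefA}), $p$ is replaced by $p(z)R(z)/R(z+1)$, so $a$ becomes $a+e_i$. Comparing residues, we find that the new data are
\begin{equation}\label{Step}
\begin{gathered}
\tilde x_j=(a_j-a_i)(a_j-a_i-1)x_j\quad(j\neq i),\\
\tilde x_i=\frac{sP(a_i+1)x_i}{c_i},\qquad\tilde\beta(a_i+1)=-\frac{c_i}{x_i},
\end{gathered}
\end{equation}
where $c_i=\prod_{j\neq i}(a_i-a_j)(a_i-a_j+1)$. For our $P$ this reads $\tilde x=-s^{e_i}x\,h(a+e_i)/h(a)$. Now compose such steps and their inverses, in equal numbers. The signs cancel, and the product $R$ of the multipliers tends to $1$ at infinity. So $Y[R]$ solves the new problem and gives the same matrix (\ref{DefA}).
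\end{proof}

In a disc with centre $c$ we write $\zeta=z-c$.

\begin{prop}\label{PropLimit}
\textbf{(a)} Consider a sequence of points $B$ with fixed $p$, with $\tau\neq0$ and $\det B\to0$. Suppose that the local factor at each centre $c$ is equivalent to $N_c[\zeta^{-j_c}]$. Here the $j_c$ are fixed integers, almost all zero and of sum zero, and $\sum_c\sup|N_c-I|\to0$, with suprema taken over the circles. Then
$$
\cR(B)\to\diag\left(p(z)\frac{R(z)}{R(z+1)},0\right),\qquad R(z)=\prod_c(z-c)^{j_c}.
$$
\textbf{(b)} Let $u=\epsilon e^{L\zeta}\zeta^{-m}u_0(\zeta)$, with $u_0$ fixed and holomorphic, $u_0(0)\neq0$. Let $0\leq j\leq m$. As $|L|\to\infty$ we have $T_+(u)\sim N[\zeta^{-j}]$, where on the circle
$$
N=I+\mat{O(L^{-1})}{O(\epsilon^{-1}L^{2j-m-1})}{O(\epsilon L^{m-1-2j})}{O(L^{-1})}.
$$
If $j=0$, then $N$ is $T_+$ of the principal part of $u$. If $j=m$, then $N_{21}=0$. The same holds for $T_-$, with the indices $1,2$ interchanged and $[\zeta^{j}]$ in place of $[\zeta^{-j}]$.
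\end{prop}
\begin{proof}
(a) The local factors $\widetilde N_c$ of $\widetilde Y=Y[R]$ are conjugates of the $N_c$ by fixed, uniformly bounded diagonal matrices. The matrix $\widetilde Y-I$ is the sum of the principal parts of $\widetilde Y(I-\widetilde N_c^{-1})$. In the supremum over $c$ of the $L^2$ norms on the circles, this sum is $o(\|\widetilde Y\|)$. So $\widetilde Y\to I$ outside the discs, and the claim follows from (\ref{DefA}).

(b) We use the construction of Fokas, Its and Kitaev \cite{FIK}. Put $w=L\zeta$ and $\hat u(w)=e^ww^{-m}u_0(w/L)$. The $j\times j$ Hankel determinant of the moments $\operatorname{Res}w^k\hat u$ tends to
$$
u_0(0)^j\det\left(\frac{1}{(m-1-k-l)!}\right)_{k,l=0}^{j-1}.
$$
After row $k$ is multiplied by $(m-1-k)!$ this becomes a Vandermonde determinant, so it is not zero. Hence there are a monic polynomial $f_2$ of degree $j$ and a polynomial $f_1$ of degree less than $j$, with bounded coefficients, such that the principal parts $g_k$ of $\hat uf_k$ satisfy
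$$
g_1=w^{-j}+O(w^{-j-1}),\qquad g_2=O(w^{-j-1}),\qquad w\to\infty.
$$
For $j=0$ we take $f_1=0$ and $g_1=1$. For $j=m$ we have $g_2=0$. The matrix with rows $(g_k,f_k)$ has determinant one and is equivalent to $T_+(\hat u)$. It equals $(I+O(1/w))[w^{-j}]$. Since $u=\epsilon L^m\hat u$, it remains to multiply it by $\diag(\epsilon L^m,1)$ on the right, and by $\diag(\epsilon^{-1}L^{j-m},L^{-j})$ on the left.
\end{proof}

\subsection{Zariski density for square matrices}\label{SecDense}
\begin{prop}\label{PropDense}
Let $n=M\geq2$ and $\nu_1=\cdots=\nu_M=0$. Then $Z=\widetilde Z_\nu$ is the whole of $\cX=\cX_n((-1)^nz^{n-1})$.
\end{prop}

The idea is that $Z$ is algebraic, while the shifts of $a$ produce infinitely many points of $Z$. Their Zariski closure forces $Z$ to be large.

\begin{proof}
Let $\cV$ be the set of pairs $(p,\gamma)$ such that $\Phi_m(p,\gamma)=0$ for all $m$ and all $\Phi$ vanishing on $Z$. Equivalently, $\cR(p,\gamma,s)\in Z$ for all $s$ with $\tau\neq0$. The set $\cV$ is closed among the pairs with $p$ non-resonant and $\gamma$ prime to $p$. It is invariant under multiplication of $\gamma$ by nonzero constants. For a fixed pair the zeros of $\tau$ in $s$ are isolated. When we apply Proposition \ref{PropLimit}, we avoid them by changing $s$ by a factor $1+o(1)$, which does not affect the estimates.

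\medskip\noindent\textit{Step 1. Good points.}
The data $u,v$ of Section \ref{SecUpper} satisfy (\ref{Recurrence}) with $p=z^n$ and $D=(-1)^nsz^{n-1}$. So $\widetilde A_\nu=\cR(z^n,\gamma,s)$, where $\gamma\equiv z^nu(z+1)$ and $\gamma(0)\neq0$. Taking $s$ small and $\kappa=s^{-1/2}$, we get a point $B^\circ$ with $B^\circ_{11}=z^n$ and $\cR(B^\circ)\in Z$, at which $\cR$ is biholomorphic.

Let $n_*$ be the largest number of distinct zeros of $Q$ modulo $\Z$ at a point of $Z$. By Proposition \ref{PropFloquet} it is attained outside a proper analytic subset of the irreducible variety $Z$. Call a point $B=(p,\gamma,s)$ of $\cR^{-1}(Z)$ near $B^\circ$ \textit{good} if $p$ has $n_*$ distinct roots, and if the $\Q$-span of its roots $a_1,\ldots,a_n$ does not contain $1$. The second condition fails on countably many analytic sets, none of which contains $B^\circ$. By Baire's theorem, good points are dense in a neighbourhood of $B^\circ$ in $\cR^{-1}(Z)$. We may assume there that $s\neq0$ and $|a_i|<\frac14$.

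Let $B$ be good, and let $\Phi$ vanish on $Z$. By (\ref{LinearFlow}) and gauge invariance, $\Phi(\cR(p,e^{tz}\gamma,e^ts))=0$. Let $t\to-\infty$. Modulo $p$ we have $e^{\pm tz}=O(e^{|t|/4})$. Using the gauge $\kappa=\sqrt{s_1}$, we see that $\cR(p,e^{tz}\gamma,s_1)$ is holomorphic and $O(e^{|t|})$ for $|s_1|\leq ce^{t/2}$, with a small $c>0$. Cauchy's estimates then give, for every $K$,
$$
\sum_{m<K}s^me^{mt}\Phi_m(p,e^{tz}\gamma)=O(e^{Kt/2+C|t|}),
$$
with $C$ independent of $K$. The $m$th term is an exponential polynomial with exponents in $m+\sum_i\Z a_i$, and these sets are disjoint. An exponential polynomial which is $O(e^{bt})$ as $t\to-\infty$ has no exponent of real part less than $b$. So every term vanishes, and $(p,e^{tz}\gamma)\in\cV$ for all $t$.

The Zariski closure of $\{e^{tz}\}$ in the group $(\C[z]/p)^*$ contains the semisimple and unipotent parts of its elements. Therefore:
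\begin{itemize}
\item[(i)] the pair stays in $\cV$ if $\gamma$ is multiplied by $e^{L(z-\alpha)}$ near each root $\alpha$, for any $L\in\C$;
\item[(ii)] if the roots are simple, then $(a,x\exp E)\subset\cV$, where $E$ is the smallest subspace of $\C^n$ defined over $\Q$ that contains $a$ and $\one=(1,\ldots,1)$.
\end{itemize}

\medskip\noindent\textit{Step 2. The roots of a good point are simple.}
Let $\alpha$ be a root of multiplicity $m$. The poles of $u$ at $\alpha+k$, $k\geq1$, have order $m$. The poles of $v$ at $\alpha+1-k$, $k\geq1$, have a common order $m'$. Here $m'=m$ if $\alpha\neq0$. If $\alpha=0$, then $m'=1$ for $m=n$, and $m'=0$ otherwise. Attach to $\alpha$ the numbers
$$
\rho=m-1,m-3,\ldots,1-m\qquad\text{and}\qquad\rho'=m'-1,m'-3,\ldots,1-m'.
$$
By piecewise linearity there is a rational $\vartheta$ with
\begin{equation}\label{Balance}
\sum(\rho-\vartheta)_+=\sum(\rho'+\vartheta)_+,
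\end{equation}
where the sums run over the numbers attached to all roots.

Fix an integer $N>0$ with $N\vartheta\in\Z$, and let $s\to0^+$. Using (i), replace $\gamma$ by $s^{N\vartheta+1/2}e^{L\zeta}\gamma$ with $L=s^{-N}$. Proposition \ref{PropLimit}(b) applies at $\alpha+k$ with $\epsilon=s^{k-1/2+N\vartheta}$, and at $\alpha+1-k$ with $\epsilon=s^{k-1/2-N\vartheta}$. Choose $j$ to be, respectively,
$$
\#\{\rho:\ k\leq N(\rho-\vartheta)\}\qquad\text{and}\qquad\#\{\rho':\ k\leq N(\rho'+\vartheta)\}.
$$
Then all errors are $O(s^{1/2})$. Their sum is also $O(s^{1/2})$, because $j=0$ for large $k$ and the data decay factorially. The exponents $j_c$ have sum zero by (\ref{Balance}). In the limit of Proposition \ref{PropLimit}(a), the product $R(z)/R(z+1)$ telescopes. Each $\rho>\vartheta$ moves one root from $\alpha$ to $\alpha+N(\rho-\vartheta)$, and each $\rho'>-\vartheta$ moves one root from $\alpha$ to $\alpha-N(\rho'+\vartheta)$. Thus
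\begin{equation}\label{Line}
\diag\Bigl(\prod_i(z-a_i-N\ell_i),0\Bigr)\in Z,
\end{equation}
with $\ell$ independent of $N$. This holds for infinitely many $N$, hence for all $N\in\C$.

Suppose that $p$ has a multiple root. At a nonzero multiple root the components of $\ell$ are the distinct numbers $\rho-\vartheta$. If $0$ is the only multiple root, then (\ref{Balance}) forces $0<\vartheta<m-1$, so some but not all components of $\ell$ at this root are positive. In both cases, for small $N\neq0$ the function $Q$ has more than $n_*$ distinct zeros modulo $\Z$ at the point (\ref{Line}). This is a contradiction, so $a\in\Omega$.

\medskip\noindent\textit{Step 3. A closure property.}
Fix a good point. Let $E$ now be a maximal subspace defined over $\Q$ which contains $a$ and $\one$, and satisfies $(a,x\exp E)\subset\cV$. Let $W$ be the set of vectors in $E$ with sum zero. For $\ell\in W\cap\Z^n$ and $b=a+N_0\ell$, $N_0\in\C$, define $d\in\Z^n$ by
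\begin{equation}\label{Orders}
d_i=(n-1)\sgn(\ell_i)\,\chi(b_i)-2\sum_j\sgn(\ell_i-\ell_j)\,\chi(b_i-b_j),
\end{equation}
where $\chi$ is the characteristic function of $\Z$. We claim that $d\in E$.

At most one $a_i$ is zero, and changing the signs of $\ell$ and $N_0$ changes the sign of $d$. So we may assume that Proposition \ref{PropShift} applies to $N\ell$ for all integers $N\geq0$. Put $H(N)=h(a+N\ell)/h(a)$. Each ratio $H_i(N+1)/H_i(N)$ is a rational function of $N$, finite and nonzero at $N=0,1,\ldots$. The sum of its orders at the points of $N_0+\Z$ is $d_i$. Indeed, a factor $\Gamma(1+c_0+cN)$ with $c\in\Z$ contributes $\sgn(c)\chi(c_0+cN_0)$ to this sum.

Let $y\in x\exp E$, and let $\Phi$ vanish on $Z$. Since $s^\ell\in\exp E$, Proposition \ref{PropShift} gives
$$
0=\Phi_m(a+N\ell,yH(N))=\sum_{k\in\Z^n}c_k(N)H^k(N),\qquad N=0,1,\ldots.
$$
Here $H^k=\prod_iH_i^{k_i}$, the sum is finite, and the $c_k$ are rational and regular at these $N$. Call $k$ and $k'$ similar if
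$$
\frac{H^{k-k'}(N+1)}{H^{k-k'}(N)}=\frac{\phi(N+1)}{\phi(N)}
$$
for a rational function $\phi$. In that case $k\cdot d=k'\cdot d$. Moreover, $\phi$ has the same order at all $N=0,1,\ldots$, hence order zero, and $H^{k-k'}$ is proportional to $\phi$ there.

Pairwise dissimilar hypergeometric sequences are linearly independent over $\C(N)$, see \cite[Section 5.6]{PWZ}. So the sum over each similarity class vanishes, also at $N=0$. Hence $\Phi_m(a,ye^{\theta d})=0$ for all $\theta\in\C$. By maximality, $d\in E$.

\medskip\noindent\textit{Step 4. The possible spaces $W$.}
Let $\varepsilon_1,\ldots,\varepsilon_n$ be the coordinate forms on $W$. They are distinct, since $a\in W$. Fix $i\neq j$ and put $\mu=\varepsilon_i-\varepsilon_j$. Take $\ell$ with $\mu(\ell)>0$, and take $N_0$ with $\mu(b)=1$. For any form $\psi$ among the $\varepsilon_k$ and $\varepsilon_k-\varepsilon_l$ we have
$$
\psi(b)=\frac{\psi(\ell)}{\mu(\ell)}+\frac{\psi(a)\mu(\ell)-\mu(a)\psi(\ell)}{\mu(\ell)}.
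$$
Choose $\ell$ so that the last term is nonzero whenever $\psi$ is not a multiple of $\mu$. For such $\psi$ we get $\psi(b)\notin\Q$, because the point is good. Put $\langle\psi\rangle=\sgn c$ if $\psi=c\mu$ with $c\in\Z$, and $\langle\psi\rangle=0$ otherwise. Then Step 3 gives
\begin{equation}\label{Wall}
d^{ij}=\Bigl((n-1)\langle\varepsilon_k\rangle-2\sum_l\langle\varepsilon_k-\varepsilon_l\rangle\Bigr)_{k=1}^n\in E.
\end{equation}

Let $y\in W$ be real with distinct coordinates, the largest being $y_i$ and the smallest $y_j$. Then $y_i>0>y_j$, and all forms other than $\pm(\varepsilon_i-\varepsilon_j)$ are smaller than $y_i-y_j$ in absolute value at $y$. So $d^{ij}=-2(e_i-e_j)$, and $e_i-e_j\in W$.

Divide the indices into blocks, putting $i$ and $j$ together if $e_i-e_j\in W$. Suppose that a nonzero real vector in $W$ is constant on blocks. A small perturbation of it has its largest and smallest coordinates in different blocks, which is impossible. Hence $W$ is exactly the space of vectors with sum zero on every block. Consequently $E$ consists of the vectors with the same average on all blocks, and at most one block is a singleton.

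Suppose that $i$ lies in a block $J$ with $|J|\geq3$, and that $j\notin J$. If the block of $j$ is not a singleton, then again $d^{ij}=-2(e_i-e_j)$, which is not in $E$. If it is a singleton, then $\varepsilon_j=0$ and $d^{ij}=(n-3)e_i+2e_j$. Equality of the averages requires $|J|=n-1$ and $(n-3)/(n-1)=2$, which is false. Therefore either $E=\C^n$, or $n\geq3$ and all blocks have at most two elements.

If $E=\C^n$, Proposition \ref{PropShift} shows that $\Phi_m(a+\ell,\cdot)=0$ for a Zariski dense set of $\ell$. Then $Z=\cX$ by (\ref{Injective}).

\medskip\noindent\textit{Step 5. The symmetric case does not occur.}
It remains to exclude that the second alternative holds at every good point. Assume that it does. Then the roots of each good point are $\pm a_1,\ldots,\pm a_k$, where $k=\lfloor n/2\rfloor$, together with $0$ if $n$ is odd. By density and analytic continuation,
\begin{equation}\label{Symmetry}
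Q(-z)=(-1)^nQ(z)\quad\text{on }Z.
\end{equation}
Normalize $\gamma(0)=1$, and put $C_i=\gamma(a_i)\gamma(-a_i)/a_i^{n-1}$. On $W$, the product of the two components of $h$ in the $i$th block is $(\pi a_i/\sin\pi a_i)^{n-1}$. The component at the singleton is $1$. So the shifts by $\ell\in W\cap2\Z^n$ preserve the $C_i$ and the coordinate $x$ at the singleton. The group $\exp W$ acts transitively on the $x$ with given values of these invariants. Since the $\Phi_m$ are rational, $\cV$ contains every pair $(\hat p,\hat\gamma)$ with roots $\hat a\in W\cap\Omega$ such that
\begin{equation}\label{Pairs}
\hat\gamma(0)=1,\qquad\hat\gamma(\hat a_i)\hat\gamma(-\hat a_i)=C_i\hat a_i^{\,n-1}\quad(1\leq i\leq k).
\end{equation}

Fix any polynomial $\hat\gamma$ of degree less than $n$ with $\hat\gamma(0)=1$. Let the good point tend to $B^\circ$, so that all $C_i\to\infty$. Each equation in (\ref{Pairs}) then has $n-1$ distinct nonzero solutions $\hat a_i$ tending to $0$. These have at least $k$ distinct squares, so we can choose the $\hat a_i$ with distinct squares. Since $\cV$ is closed, $(z^n,\hat\gamma)\in\cV$.

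Now fix an integer $N>0$, let $s\to0^+$, and take
$$
p=z^n,\qquad\gamma=s^{2N+1/2}\left(1+s^{-3N}z^{n-2}\right).
$$
At the centre $c\geq1$, the function $u$ is a fixed non-vanishing function times
$$
s^{c-1/2-N}\zeta^{-2}+s^{c-1/2+2N}\zeta^{-n}.
$$
The second term tends to zero on the circle, and the first is large exactly when $c\leq N$. At the centre $1-c$, the function $v$ has a simple pole with residue proportional to $s^{c-1/2-2N}$. Write $T_+(u)$ as the product of the factors of the two terms. Apply the last identity of (\ref{Flip}), and its analogue for $T_-$, to the large terms. This verifies the hypothesis of Proposition \ref{PropLimit}(a), with exponent $2$ at $1,\ldots,N$ and exponent $-1$ at $0,-1,\ldots,1-2N$. Hence
$$
\diag\left(z^{n-3}(z-N)^2(z+2N),0\right)\in Z
$$
for all integers $N>0$, and so for all $N\in\C$. For small $N\neq0$ this contradicts (\ref{Symmetry}).
\end{proof}

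\subsection{Changing the matrix dimensions}\label{SecSchlesinger}
\begin{prop}\label{PropFields}
Let $M\geq2$, and let $\nu_1,\ldots,\nu_M$ be nonnegative integers. Then $\dim Z_\nu=2M$ if one of them is zero, and $\dim Z_\nu=2M+1$ otherwise.
\end{prop}
\begin{proof}
We use a Schlesinger transformation, compare Borodin \cite{Borodin2}. Let $\hat\nu$ be obtained by increasing $\nu_j$ by one, mark the corresponding objects by a hat, and put $c=\nu_j+1$. Then $\hat u=(c-z)u$, so $G=Y\diag(c-z,1)\widehat Y^{-1}$ is entire. Its expansion at infinity, its determinant, and (\ref{DefA}) give
$$
G(z)=\mat{c-z+\hat qr}{-\hat q}{-r}{1},\qquad A_\nu(z)G(z)=G(z+1)A_{\hat\nu}(z).
$$
We apply the gauge transformation by $\kappa$ to all matrices without changing notation. Evaluation at $z=c$ and $z=\nu_j$ gives
$$
A_{\hat\nu}(c)\binom1r=0,\qquad(1,\hat q)\,A_\nu(\nu_j)=0.
$$
By (\ref{LocalA}), $A_\nu$ and $A_{\hat\nu}$ do not vanish at positive integers. So $r\in\cK_{\hat\nu}$ and $\cK_{\hat\nu}=\cK_\nu(\hat q)$. Also $\hat q\in\cK_\nu$ if $\nu_j>0$. If $\nu_j=0$ and $\hat\nu$ still has a zero component, we divide the relation by $z$. Since $\widetilde A_\nu(0)\neq0$ by (\ref{LocalA}), we again get $\hat q\in\cK_\nu$.

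Thus all $\nu$ with a zero component give the same field, which has transcendence degree $2M$ by Proposition \ref{PropDense}. All other $\nu$ give the field of $(1,\ldots,1)$. It remains to show that $w=-\hat q$ is transcendental over $\cK_\nu$ for $\nu=(0,1,\ldots,1)$ and $\hat\nu=(1,\ldots,1)$. In this case, by Proposition \ref{PropX}, $\cK_\nu$ is the function field of $\cX=\cX_n((-1)^n(z-1)^{n-1})$ with $n=M$.

The vector $(w,1)^T$ spans the image of $G(1)$, and so does $Y^{(2)}(1)$. Hence this line is invariant under $\dot\psi=U(1)\psi$, which means that
\begin{equation}\label{Riccati}
\dot w=rw^2-w-q.
\end{equation}
By (\ref{Lax}), the kernel of $A_\nu(1)$ is also an invariant line, and it gives a solution $w_1\in\cK_\nu$. We have $w\neq w_1$, because $A_\nu(1)Y^{(2)}(1)=\varsigma Y^{(2)}(2)\neq0$. The function $\eta=1/(w-w_1)$ satisfies $\dot\eta=(1-2rw_1)\eta-r$.

Suppose that $w$ is algebraic over $\cK_\nu$. The normalized trace of $\eta$ solves the same equation, and it is nonzero because $r\neq0$. So (\ref{Riccati}) has a second solution $w_2\in\cK_\nu$, which has degree $-1$ in $\kappa$. We first identify $w_2$, and then show that it cannot be rational.

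By (\ref{Injective}), the substitution $A=\cR(a,x,s)$ embeds $\cK_\nu$ in $\C(a,x)((s))$. The derivation becomes $s\partial_s+\sum_i(1+a_i)x_i\partial_{x_i}$. Let $Y$ now denote the matrix that defines $\cR(a,x,s)$. The entries of $Y(1)$ lie in the same field, and $Y^{(2)}(1)$ spans the kernel of $A(1)$. So the line of $w_2$ is spanned by $Y^{(1)}(1)+\xi Y^{(2)}(1)$, where $\dot\xi=\xi$ and $\xi$ is homogeneous of degree one in $x$.

A nonzero coefficient of the series $\xi$ would be an eigenfunction of $\sum_ia_ix_i\partial_{x_i}$ with an integer eigenvalue. Its numerator and denominator, as coprime polynomials in $x$, would be homogeneous eigenfunctions too. Comparing a monomial of each, we would get $k\in\Z^n$ with $\sum k_i=1$ and with $k\cdot a$ constant on $\Omega$. The second condition means $k\in\Z\one$, which contradicts the first. So $\xi=0$, and by (\ref{Floquet}), $w_2$ is the ratio of the two components of $\mathbf c(1)$.

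Let $\cX^\circ\subset\cX$ be the set where $A_{11}$ and $A_{21}$ are coprime. It is Zariski open in the affine space with coordinates $(A_{11},A_{21},s)$. Write $w_2=f_1/f_2$ with coprime polynomials. Then $\mathbf c(1)=\phi\cdot(f_1,f_2)^T$, where $\phi$ is holomorphic outside a set of codimension two, hence on all of $\cX^\circ$. For $s\neq0$ we have $\mathbf c(1)\neq0$ by Proposition \ref{PropFloquet}. For $s=0$ the second column of $A$ vanishes, and
$$
\mathbf c(1)=\frac{(-1)^n}{\prod_i\Gamma(1+b_i)}\binom{A_{11}(0)}{A_{21}(0)},
$$
where the $b_i$ are the roots of $A_{11}$. Thus the zero set of $\mathbf c(1)$ is
$$
\bigcup_{k\geq1}\{s=0,\ A_{11}(-k)=0\}.
$$
It has codimension two, so $\phi$ has no zeros. The zero set therefore equals the algebraic set $\{f_1=f_2=0\}$. But it has infinitely many components, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{Main} and of Proposition \ref{PropGeneric}}\label{SecEnd}
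We must still show that the single function $\sigma$ carries all the degrees of freedom.

\begin{prop}\label{PropSigma}
Let $Z\subset\cX_n(P)$ be $Z_\nu$ or $\widetilde Z_\nu$. Suppose that either $Z=\cX_n(P)$, or $Z=Z_\nu$ with $M\geq2$ and positive integers $\nu_1,\ldots,\nu_M$. Then $\ord\sigma\geq\dim Z-2$.
\end{prop}
\begin{proof}
Put $A_\epsilon=\diag(1,\epsilon)A\diag(1,\epsilon)$. Let $Z^0$ be the fibre at $\epsilon=0$ of the closure of $\{(A,\epsilon):\epsilon\neq0,\ A_\epsilon\in Z\}$. In the first case $Z^0=\cX_n(P)$.

In the second case $n\geq3$ and $\dim Z=2n-1$. With $\kappa=s^{-1/2}$ and $s\to0^+$, the data $\kappa u$ and $v/\kappa$ tend to zero, so $\diag(p_\nu,0)\in Z$. Hence $Z^0$ is not empty, and it has pure dimension $2n-1$. If $A\in Z^0$, then $\diag(A_{11},0)\in Z$, and (\ref{Constraint}) shows that $A_{11}$ vanishes at one of $0,1,\ldots,\nu_1$. By the bound on fibres in Proposition \ref{PropX}, each component of $Z^0$ therefore dominates one of the spaces $\{(A_{11},s):A_{11}(k)=0\}$.

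Take a general point of a component of $Z^0$, and let $a_i$ be the roots of $A_{11}$. Then $s\neq0$, and the roots with $i\in J$ are general subject to their sum. Here $J=\{1,\ldots,n\}$ in the first case, while in the second $a_1=k$ and $J=\{2,\ldots,n\}$. Put $x_i=A_{21}(a_i)$ and $y_i=A_{12}(a_i)$, so that $x_iy_i=-sP(a_i)$.

To lowest order in $\epsilon$, equation (\ref{Lax}) reads $\dot a_i=0$, $\dot x_i=(1+a_i)x_i$, $\dot y_i=-a_iy_i$. So the $m$th $t$-derivative of $qr=-\dot\sigma$, evaluated at $A_\epsilon$, is $\epsilon^2\mu_m+O(\epsilon^3)$, where
$$
\mu_m=\sum_{i,j}\frac{x_iy_j}{\partial_zA_{11}(a_i)\,\partial_zA_{11}(a_j)}(1+a_i-a_j)^m.
$$
Given a polynomial relation on $Z$ between $s$ and these derivatives, its lowest homogeneous part is a relation on $Z^0$ between $s$ and the $\mu_m$. It is therefore enough to show that $s,\mu_0,\mu_1,\ldots$ determine a general point of the component, up to gauge and finitely many choices.

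For distinct $i,j\in J$, the number $1+a_i-a_j$ occurs only once in $\mu_m$, with a nonzero coefficient. This determines $a$ up to finitely many choices. It then determines $x_i$ and $y_i$, $i\in J$, up to gauge. In the second case, the terms with $1\pm(a_1-a_2)$ give $x_1$ and $y_1$, unless $n=3$ and $2a_1=a_2+a_3$. In that event they give a linear equation for $(x_1,y_1)$ with two nonzero coefficients. Together with $x_1y_1=-sP(a_1)$, it has finitely many solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The upper bounds are in Proposition \ref{PropUpper}. Let $M\geq2$. If some $\nu_j$ with $j\geq1$ vanishes, then $\widetilde Z_\nu=\cX_M(P_\nu/z^2)$ by Propositions \ref{PropX} and \ref{PropFields}. Otherwise $\dim Z_\nu=2M+1$. In both cases Proposition \ref{PropSigma} gives the lower bound.

Let $M=1$ and $\nu_1>0$. The kernel is entire, so $\sigma$ is meromorphic in $s$. If it were algebraic it would be rational, and this contradicts (\ref{BesselAsymptotics}).
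\end{proof}

\begin{proof}[Proof of Proposition \ref{PropGeneric}]
Now $p_\nu$ is non-resonant with simple roots. We have $A_\nu^\kappa=\cR(B)$, where $B_{11}=p_\nu$, $\gamma(0)=0$, and $\beta(\nu_j)=0$ for $j\geq1$. The points of $\cX_{M+1}(P_\nu)$ with these properties form an affine space $S$, with coordinates $s$, $\beta(0)$ and $\gamma(\nu_1),\ldots,\gamma(\nu_M)$. On our trajectory the coordinates are nonzero multiples of $s$, $\kappa^{-1}$ and $\kappa s^{1+\nu_j}$.

Put $\kappa=\kappa_0s^{-\delta/2}$, with $\delta$ as in (\ref{LocalA}). Then all coordinates tend to zero with $s$. By the hypothesis, distinct monomials in them have distinct exponents in $(\kappa_0,s)$. So if $\Phi$ vanishes on $Z_\nu$, the Taylor series of $\Phi\circ\cR$ on $S$ is zero.

Take integers $\ell_1,\ldots,\ell_M\geq1$, and put $\ell_0=-\sum_{j\geq1}\ell_j$. The steps (\ref{Step}) and their inverses identify the points of $S$ with nonzero coordinates with the points $(a,x,s)$, where $a_j=\nu_j+\ell_j$, $x\in(\C^*)^{M+1}$ and $s\neq0$. They do not change $\cR$. These $a$ are Zariski dense in the hyperplane containing $\Omega$, so $Z_\nu=\cX_{M+1}(P_\nu)$ by (\ref{Injective}). Propositions \ref{PropSigma} and \ref{PropUpper} finish the proof.
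\end{proof}

\section{Conclusions}\label{SecConclusions}
We have studied the hard edge distribution of the smallest singular value of a product of $M$ Ginibre matrices. The $4(M+1)$ equations of \cite{Strahov} can be replaced by one equation of order $2M-2$ or $2M-1$, according to whether or not one of the parameters vanishes. No algebraic differential equation of lower order exists. In particular, among products of two or more Ginibre matrices, an equation of second order occurs only for two factors with a vanishing parameter. In that case it is the Painlev\'e III equation (\ref{PIII}).

For general $M$ the scalar equation is defined by elimination from the explicit system (\ref{Lax}), and we have not written it in closed form. For real parameters outside Theorem \ref{Main} and Proposition \ref{PropGeneric}, we have proved only the upper bounds of Proposition \ref{PropUpper}. The corresponding question for a union of several intervals is not treated here.

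\end{document}
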